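\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CC}{\mathcal C}
\newcommand{\CR}{\mathcal R}
\newcommand{\CP}{\mathcal P}
\newcommand{\CW}{\mathcal W}
\newcommand{\SF}{\mathbb S}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
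\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Clebsch--Gordan rule for correspondence functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the composition factors of the tensor product of any two simple
correspondence functors, over any field. Over an algebraically closed field, we
also decompose the tensor product of any two finitely generated projective
functors into indecomposable summands. Both rules are sums without signs over
explicit configurations of finite lattices. In characteristic zero, the
Grothendieck ring turns out to be a polynomial ring, and the simple functors
match the indecomposable projective representations of the category of finite
lattices and order-preserving maps.
\end{abstract}

\maketitle

\section{Introduction}

Correspondence functors are the linear representations of the category of finite
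sets and correspondences. Their theory is due to Bouc and Th\'evenaz
\cite{BT2,BT3,BT4}, who used it to describe the simple modules for the monoid of
Boolean matrices. In \cite{BT5}, they introduced the tensor product of such
functors and raised the problem of decomposing it. They settled two nontrivial
cases, $\SF_1\otimes\SF_1$ and $\SF_1\otimes\SF_2$, where $\SF_n$ is the simple
functor attached to a chain with $n$ elements. To our knowledge, no general rule
has been available. The present paper provides one.

The simple functors can be labelled $S_{T,V}$, where $T$ is a finite lattice and
$V$ is a simple $k\Aut(T)$-module (Sections~\ref{sec:slots}
and~\ref{sec:simple}). Our main result (Corollary~\ref{CG}) is the equality
\[
[S_{T,V}\otimes S_{T',V'}]=\sum_W
\big[S_{W,\,\Ind_{\Gamma_W}^{\Aut(W)}(V\otimes V')}\big]
\]
in the Grothendieck ring, over an arbitrary field. Here $W$ runs through the
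orbits of $\Aut(T)\times\Aut(T')$ on an explicit family of subposets of
$T\times T'$, and $\Gamma_W$ is the stabilizer of~$W$. These subposets are
lattices. They are singled out by a condition on their two projections and a
condition on joins and meets (Section~\ref{sec:admissible}), neither of which
involves the field. By evaluation, the rule gives the composition factors of the
tensor product of any two simple modules for the monoid of $n\times n$ Boolean
matrices, for all~$n$. It also covers symmetric powers, and it implies that the
Grothendieck ring is a polynomial ring when $k$ is algebraically closed of
characteristic zero (Section~\ref{sec:tensor}).

In Section~\ref{sec:projective}, we obtain a branching rule for disjoint unions,
and from it the full direct sum decomposition of the tensor product of two
indecomposable projective functors (Theorem~\ref{proj}). The products computed
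in \cite{BT5} are its first two cases (Section~\ref{sec:examples}). When one of
two simple functors is not projective, we determine the composition factors of
their tensor product, but not its indecomposable summands.

The method is to evaluate correspondence functors at posets, and not only at
sets. In Section~\ref{sec:posets}, we prove that in characteristic zero this
operation splits every functor of finite length into its composition factors.
It sends the simple functors bijectively onto the finitely generated
indecomposable projective representations of the category of finite lattices and
order-preserving maps. As a consequence, we find the dimensions of the simple
modules for the monoid of order-preserving self-maps of any finite lattice.

We build on two pieces of earlier work. The first is the description of simple
functors by means of lattices \cite{BT3,BT4}; see also \cite{BT7}. We claim no
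novelty for it, but we prove it again in a form compatible with order-preserving
maps. The second is Bouc's theory of germs \cite{Bo}, which contains a partition
of the set of subsets of a lattice into intervals. That partition is not
compatible with the projections of a product of lattices, and the main
combinatorial step of this paper is to construct one which is.

Throughout, $k$ is a field, and all posets, lattices and groups are finite.
Modules over group algebras are finite-dimensional. Subsets of a poset carry the
induced order.

\section{Correspondence functors}\label{sec:basic}

This section collects the background that we need. Let $\CC$ be the category
whose objects are the finite sets and in which $\CC(Y,X)$, the set of morphisms
from $X$ to~$Y$, consists of all subsets of $Y\times X$, composed as relations. A
\emph{correspondence functor} is a functor from $\CC$ to $k$-vector spaces. We
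write $\CR_X=k\CC(X,X)$. For a permutation $\tau$ of~$X$, we put
$\Delta_\tau=\{(\tau(x),x)\mid x\in X\}$, and $\Delta_X=\Delta_{\id}$. The tensor
product is given by $(M\otimes N)(X)=M(X)\otimes_kN(X)$, with diagonal action of
correspondences.

For a lattice $T$, the functor $F_T$ of \cite{BT3} assigns to $X$ the vector
space with basis the maps $\varphi:X\to T$, and
\[
(R\varphi)(y)=\bigvee_{(y,x)\in R}\varphi(x)\qquad\text{for }R\in\CC(Y,X).
\]
It is finitely generated, and a map $T\to T'$ preserving all joins induces a
morphism $F_T\to F_{T'}$.

\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{\cite{BT2}} Finitely generated correspondence functors have finite
length and satisfy the Krull--Remak--Schmidt theorem.
\item \textup{\cite[Sections 4 and 5]{BT5}} There are natural isomorphisms
$F_T\otimes F_{T'}\cong F_{T\times T'}$ and
$k\CC(-,E)\otimes k\CC(-,E')\cong k\CC(-,E\sqcup E')$. The tensor product of two
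finitely generated functors is finitely generated.
\end{enumerate}
\end{theorem}

Thus the classes $[M]$ of the functors of finite length span a commutative
ring~$G_0$, the Grothendieck ring.

We say that $M$ is \emph{reduced at} a set $E$ if $M$ is generated by $M(E)$ and
no nonzero subfunctor of $M$ vanishes at~$E$. For each $\CR_E$-module there is,
up to isomorphism, exactly one functor reduced at $E$ having this module as its
evaluation at~$E$ \cite[Section~2]{BT2}.

For a poset $U$ with underlying set $E$, let
$\Omega_U=\{(y,x)\mid x\le y\}\in\CC(E,E)$. The \emph{fundamental module}
$\Phi_U$ of \cite{BT1} is an $\CR_E$-module with a basis $(b_\sigma)$ indexed by
the permutations of~$E$. Its structure is determined by two rules: first
$\Delta_\tau b_\sigma=b_{\tau\sigma}$, and secondly
\begin{equation}\label{fundamental}
\text{the coefficient of $b_{\id}$ in $Rb_{\id}$ is }
\begin{cases}1&\text{if }\Delta_E\subseteq R\subseteq\Omega_U,\\
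0&\text{otherwise.}\end{cases}
\end{equation}
The group $\Aut(U)$ acts on the right by $b_\sigma\alpha=b_{\sigma\alpha}$.

\begin{theorem}[{\cite[Theorem 4.7]{BT2}}]\label{param}
If $V$ is a simple $k\Aut(U)$-module, the functor reduced at $E$ with evaluation
$\Phi_U\otimes_{k\Aut(U)}V$ is simple. This gives a bijection between isomorphism
classes of pairs $(U,V)$ and isomorphism classes of simple correspondence
functors.
\end{theorem}

Let $\CP$ be the category of posets and order-preserving maps. A
\emph{$\CP$-module} is a contravariant functor from $\CP$ to $k$-vector spaces.
For a morphism $f:Q'\to Q$ of $\CP$, put
$\Omega_f=\{(y,x)\in Q'\times Q\mid x\le f(y)\}$. Then
$\Omega_g\Omega_f=\Omega_{fg}$, and $\Omega_{\id_Q}=\Omega_Q$ is idempotent.

\begin{definition}
Let $M$ be a correspondence functor. For a poset $Q$ with underlying set $X$, we
put $M(Q)=\Omega_QM(X)$. With $f$ acting by $\Omega_f$, this defines a
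$\CP$-module $\Res M$.
\end{definition}

A set is viewed as a discrete poset, so the notation is consistent. The functor
$\Res$ is exact and commutes with tensor products. Moreover $\Res F_T$ is the
representable $\CP$-module $h_T=k\Hom_\CP(-,T)$.

\section{Slots and germs}\label{sec:slots}

In this section, we recast the part of \cite{Bo} that we need, in a form suited
to inserting and deleting elements. For a subset $X$ of a poset $C$, let $X\up$
and $X\dn$ be its sets of upper bounds and of lower bounds in~$C$.

\begin{definition}
A \emph{slot} of $C$ is a triple $(B,K,A)$ of pairwise disjoint subsets such that
$K$ is totally ordered, $B\up=K\cup A$, and $A\dn=B\cup K$. We call $K$ the
\emph{chain} of the slot. It may be empty.
\end{definition}

In a slot, $B$ is a lower ideal with no greatest element and $A$ is an upper
ideal with no least element. For $x\in K$, we have
\begin{equation}\label{below}
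C_{<x}=B\sqcup K_{<x},\qquad C_{>x}=K_{>x}\sqcup A.
\end{equation}

\begin{lemma}\label{slots}
Let $C$ be a poset.
\begin{enumerate}
\item The chains of distinct slots are disjoint.
\item $C$ is a lattice if and only if no slot has an empty chain.
\item Let $z$ lie in the chain of a slot. Deleting $z$ gives a bijection
$\tau\mapsto\tau-z$ from the slots of $C$ to the slots of $C-\{z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a poset $D$, let $D^\circ$ be what is left after removing the greatest
element for as long as there is one.

(a) If $x\in K$, then $B=(C_{<x})^\circ$ by \eqref{below}. Dually $x$
determines~$A$, hence also $K=B\up-A$.

(b) In a lattice, $\bigvee B\in B\up\cap A\dn=K$. If some subset $X$ has no least
upper bound, then $((X\up)\dn,\emptyset,X\up)$ is a slot.

(c) Let $\sigma=(B,K,A)$ be the slot with $z\in K$. Clearly $\sigma-z$ is a slot.
Let $\tau=(B_1,K_1,A_1)$ be another slot, so that $z\notin K_1$. By duality, the
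only point to check is that, if $z\in B_1$, an upper bound $y\neq z$ of
$B_1-\{z\}$ lies above~$z$. Since $B\subseteq B_1-\{z\}$, we have $y\in K\cup A$,
so $y$ is comparable to~$z$. If $y<z$, then $z$ is the greatest element of $B_1$,
which is impossible. Thus $\tau-z$ is a slot.

Now let $\tau'=(B',K',A')$ be a slot of $C-\{z\}$. Call $z$ \emph{low} if it is a
lower bound of $A'$, and \emph{high} if it is an upper bound of~$B'$. Suppose
that $\tau-z=\tau'$. If $z\in K_1$, then $z$ is low and high. If $z\in B_1$, it
is low but not high, because $B_1$ has no greatest element. If $z\in A_1$, it is
high but not low. In the remaining case, it is neither. So $\tau'$
determines~$\tau$.

It remains to find $\tau$. If $z$ is neither low nor high, take $\tau=\tau'$. If
it is both, then $B'\subseteq C_{<z}\subseteq B'\cup K'$, so
$B=(C_{<z})^\circ=B'$. Dually $A=A'$, and $\tau'=\sigma-z$. Suppose that $z$ is
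low but not high. Then $C_{<z}$ is contained in $B'\cup K'$ and does not meet
$K'$, so $B\subseteq C_{<z}\subseteq B'$. Every $y\in K'$ is therefore an upper
bound of $B$, hence comparable to $z$, hence greater than~$z$. It follows that
$(B'\cup\{z\},K',A')$ is a slot of~$C$. The last case is dual.
\end{proof}

Let $T$ be a lattice. A \emph{germ} of $T$ is the least element of the chain of
a slot, and $U(T)$ denotes the poset of all the elements of $T$ which are not
germs. For $t\in T$, put
\[
r(t)=\bigvee_{x<t}x,\qquad s(t)=\bigwedge_{x>t}x,\qquad
\rho(t)=r^\infty s^\infty(t),
\]
where the exponent $\infty$ means iteration until the value is stable. These maps
preserve the order. An element $t$ is join-irreducible if and only if $r(t)<t$,
and meet-irreducible if and only if $s(t)>t$. A similar composite of two
iterated operators is used in \cite[Section~2]{BT4}.

\begin{lemma}\label{rho}
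Every $t\in T$ satisfies exactly one of the following.
\begin{enumerate}
\item $\rho(t)=t$. This holds if and only if $t$ is a germ, and then $t$ is not
join-irreducible.
\item $\rho(t)>t$. Then $\rho(t)=s^i(t)$ for some $i\ge1$, this element is a
germ, and $\rho(s(t))=\rho(t)\ge s(t)$.
\item $\rho(t)<t$. Then $t$ is join-irreducible and $\rho(r(t))\le r(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=t_0<\dots<t_n=s^\infty(t)$ be the iterates of $t$ under~$s$. Since
$t_{i+1}$ covers $t_i$, we have $r(t_{i+1})=t_i$ whenever $t_{i+1}$ is
join-irreducible. So $\rho(t)$ is the last $t_i$ which is not join-irreducible,
if there is one, and otherwise $\rho(t)=r^\infty(t)<t$. In particular,
$\rho(t)=t$ if and only if $t_1,\dots,t_n$ are join-irreducible and $t_0$ is not.
In that case $(T_{<t},\{t_0,\dots,t_n\},T_{>t_n})$ is a slot. Conversely, a germ
has this property by~\eqref{below}. This proves (a), and (b) follows because all
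the $t_i$ have the same image under~$\rho$. In case (c), either $r(t)$ is
meet-irreducible, so that $s(r(t))=t$ and $\rho(r(t))=\rho(t)\le r(t)$, or it is
not, so that $\rho(r(t))=r^\infty(t)\le r(t)$.
\end{proof}

We write $U^+$ and $U^-$ for the sets of elements of types (b) and (c). Thus
$U(T)=U^+\sqcup U^-$. We also define
\[
\kappa_T(t)=t\vee\rho(t).
\]
By Lemma~\ref{rho}, $\kappa_T$ is a closure operator, that is, it is
order-preserving, idempotent, and satisfies $t\le\kappa_T(t)$. The lemma also
gives the following two properties.
\begin{itemize}
\item[(K1)] Every $x\ge t$ is comparable to $\kappa_T(t)$, and $x$ is
meet-irreducible if $x<\kappa_T(t)$.
\item[(K2)] Either $\kappa_T(t)$ is a germ, or $\kappa_T(t)=t$ and $t$ is
join-irreducible.
\end{itemize}

The inverse of the next bijection is the germ closure of \cite{Bo}.

\begin{proposition}\label{bijection}
The assignment $T\mapsto U(T)$ is a bijection from isomorphism classes of
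lattices to isomorphism classes of posets. Restriction is an isomorphism
$\Aut(T)\cong\Aut(U(T))$.
\end{proposition}

\begin{proof}
Since $U=U(T)$ contains all join-irreducible elements, $t\mapsto U\cap T_{\le t}$
embeds $T$ in the poset of subsets of~$U$. By Lemma~\ref{slots}(c), the image
consists of the principal lower ideals of $U$ and the first components of the
slots of~$U$. Hence every isomorphism $U(T)\to U(T')$ extends uniquely to an
isomorphism $T\to T'$. Conversely, given a poset $U$, treat its slots one after
the other, adjoining to $(B,K,A)$ a new element lying above $B$, below $K\cup A$,
and incomparable to all other elements. By Lemma~\ref{slots}, the result is a
lattice whose germs are the new elements.
\end{proof}

\section{Simple functors}\label{sec:simple}

In this section, we realize the simple functors inside the functors $F_T$, with
bases adapted to posets. Fix a lattice~$T$. We say that a map into $T$
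\emph{covers} a subset $Y$ if its image contains~$Y$.

A \emph{rooting} of $T$ is a set $Z$ consisting of one element from the chain of
each slot. Put $U_Z=T-Z$ and define the \emph{parent} $\bar u$ of $u\in U_Z$ as
follows. If $u$ lies in the chain of a slot, $\bar u$ is its neighbour in that
chain in the direction of the element of~$Z$. Otherwise $\bar u=s(u)$ if
$u\in U^+$, and $\bar u=r(u)$ if $u\in U^-$. Let
\[
U_Z^+=\{u\in U_Z\mid\bar u>u\},\qquad U_Z^-=\{u\in U_Z\mid\bar u<u\}.
\]
If $u\in U_Z^+$, then $u$ is meet-irreducible and $\bar u=s(u)$, and dually for
$U_Z^-$. The set of pairs $\{u,\bar u\}$ does not depend on~$Z$. If $Z$ is the
set of germs, then $U_Z^\pm=U^\pm$. Finally,
\begin{equation}\label{parent}
u\in U_Z^\pm\ \Longrightarrow\ \bar u\in U_Z^\pm\cup Z.
\end{equation}
This follows from Lemma~\ref{rho}, because by \eqref{below} a covering relation
can enter the chain of a slot from below only at its least element, and from
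above only at its greatest element.

For $I\subseteq U_Z$, let $\pi_I:T\to T$ send each $u\in I$ to $\bar u$ and fix
all other elements. We write $\pi_u=\pi_{\{u\}}$. For $Y\subseteq U_Z$, put
\[
\varepsilon_Y=\sum_{I\subseteq Y}(-1)^{|I|}\pi_I .
\]
Sums of this kind appear in \cite[Section~9]{BT3}. For a chain, they are the
projectors of the Dold--Kan normalization.

\begin{lemma}\label{idempotent}
The maps $\pi_I$ preserve the order, hence act on $h_T$ by composition.
\begin{enumerate}
\item $\varepsilon_Y$ is an idempotent with image $\bigcap_{u\in Y}\Ker\pi_u$.
\item If $\varphi$ does not cover $Y$, then $\varepsilon_Y\varphi=0$. For any
$\varphi$, the element $\varepsilon_Y\varphi-\varphi$ is a combination of maps
which do not cover~$Y$.
\item $\varepsilon_{U_Z}=\varepsilon_{U_Z^+}\varepsilon_{U_Z^-}
=\varepsilon_{U_Z^-}\varepsilon_{U_Z^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
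Each $\pi_u$ preserves the order, since it moves an element to its unique upper
cover or to its unique lower cover. By \eqref{parent}, passing to parents has no
cycles. So a nonempty set $I$ contains some $u$ with $\bar u\notin I$, and then
$\pi_I=\pi_{I-\{u\}}\pi_u$. By induction, $\pi_I$ preserves the order.

(a) The same factorization shows that $\varepsilon_Y$ is the identity on
$\bigcap_{u\in Y}\Ker\pi_u$. For $u\in Y$, we have $\pi_u\varepsilon_Y=0$,
because $\pi_u\pi_I=\pi_u\pi_{I\cup\{u\}}$.

(b) If $\varphi$ misses $u\in Y$, then $\pi_I\varphi=\pi_{I\cup\{u\}}\varphi$ and
the terms cancel in pairs. A nonempty set $I$ contains an element which is the
parent of no element of $I$, and this element is not in the image of~$\pi_I$.

(c) By \eqref{parent}, $\pi_{I\cup J}=\pi_I\pi_J=\pi_J\pi_I$ for
$I\subseteq U_Z^+$ and $J\subseteq U_Z^-$.
\end{proof}

The kernel of $\pi_u$ depends only on the pair $\{u,\bar u\}$. Therefore the
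direct summand $N_T=\varepsilon_{U_Z}h_T$ of $h_T$ does not depend on~$Z$, and it
is stable under $\Aut(T)$.

If $u$ is meet-irreducible, $T-\{u\}$ is closed under meets and the map
$T\to T-\{u\}$ sending $u$ to $s(u)$ is left adjoint to the inclusion, so it
preserves joins. If $u$ is join-irreducible, $T-\{u\}$ is closed under joins.
Hence
\[
N_Z^+=\bigcap_{u\in U_Z^+}\Ker\pi_u\qquad\text{and}\qquad
H_Z=\sum_{u\in U_Z^-}F_{T-\{u\}}
\]
are subfunctors of~$F_T$.

\begin{definition}
Let $\SF_{T,Z}=(N_Z^++H_Z)/H_Z$. When $Z$ is the set of germs, we write simply
$\SF_T$. For a $k\Aut(T)$-module $V$, let $S_{T,V}=(\SF_T\otimes V)_{\Aut(T)}$ be
the functor of coinvariants.
\end{definition}

\begin{proposition}\label{basis}
Let $Z$ be a rooting of $T$.
\begin{enumerate}
\item The inclusion $N_T\subseteq\Res N_Z^+$ induces an isomorphism
$N_T\cong\Res\SF_{T,Z}$.
\item For every poset $Q$, the space $\SF_T(Q)$ has a basis indexed by the
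order-preserving maps $Q\to T$ which cover $T-Z$. The group $\Aut(Q)$ and the
stabilizer of $Z$ in $\Aut(T)$ permute this basis as they permute the maps.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{idempotent}, $\Res N_Z^+$ is the image of $\varepsilon_{U_Z^+}$ and
$\Res H_Z$ is the kernel of $\varepsilon_{U_Z^-}$. These idempotents commute and
their product has image $N_T$, which proves~(a). In particular
$\SF_T(Q)\cong N_T(Q)$. By Lemma~\ref{idempotent}(b), the elements
$\varepsilon_{U_Z}\varphi$, with $\varphi$ covering $U_Z$, form a basis
of~$N_T(Q)$.
\end{proof}

For $\varphi$ covering $U_Z$, let $[\varphi]$ be the corresponding basis element
of $\SF_{T,Z}$. It is the class of $\varepsilon_{U_Z^+}\varphi$. By
Lemma~\ref{idempotent}(b), the coefficient of $[\varphi]$ in the class of an
element $x$ of $N_Z^+$ is the coefficient of $\varphi$ in~$x$.

\begin{theorem}\label{simple}
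Let $U=U(T)$, with underlying set $E$. For every $k\Aut(T)$-module $V$, the
functor $S_{T,V}$ is reduced at $E$, with evaluation $\Phi_U\otimes_{k\Aut(U)}V$.
Hence the functors $S_{T,V}$ with $V$ simple form a complete list of simple
correspondence functors, one for each isomorphism class of pairs $(T,V)$.
\end{theorem}

\begin{proof}
Let $Z$ be the set of germs and let $\iota:E\to T$ be the inclusion.

\emph{Step 1: $\SF_T$ is generated by $[\iota]$.} Let $\varphi:X\to T$ cover $U$
and let $R=\{(x,u)\in X\times E\mid u\le\varphi(x)\}$. Then $R\iota=\varphi$,
because $U$ contains the join-irreducible elements. For
$\emptyset\ne I\subseteq U^+$, we have $R\pi_I\iota>\varphi$ in the pointwise
order, because $\varphi$ covers~$I$. Thus $R[\iota]-[\varphi]$ is a combination
of elements $[\psi]$ with $\psi>\varphi$, and we conclude by descending
induction.

\emph{Step 2: no nonzero subfunctor of $\SF_T$ vanishes at $E$.} Let $Z'$ be the
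rooting formed by the greatest elements of the chains. Then
$N_{Z'}^+\subseteq N_Z^+$ and $H_{Z'}\subseteq H_Z$. The resulting morphism
$\SF_{T,Z'}\to\SF_T$ is an isomorphism by Proposition~\ref{basis}(a), so we may
work with $\SF_{T,Z'}$. The set $E'=T-Z'$ has the same cardinality as $E$ and
contains all meet-irreducible elements. Let $\iota':E'\to T$ be the inclusion.

Let $y=\sum\lambda_\psi[\psi]$ be a nonzero element of $\SF_{T,Z'}(X)$ and choose
$\varphi$ minimal with $\lambda_\varphi\ne0$. Put
$R=\{(u,x)\in E'\times X\mid\varphi(x)\le u\}$, so that $R\varphi=\iota'$.
Suppose that $R\pi_I\psi=\iota'$, with $I\subseteq U_{Z'}^+$ and
$\lambda_\psi\neq0$. Then, for every $x\in X$,
\[
\psi(x)\le\pi_I\psi(x)\le\bigwedge\{u\in E'\mid\varphi(x)\le u\}=\varphi(x).
\]
Hence $\psi=\varphi$ by minimality, and $I=\emptyset$. The coefficient of
$[\iota']$ in $Ry$ is therefore $\lambda_\varphi$, and $Ry\ne0$.

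\emph{Step 3: $\SF_T(E)\cong\Phi_U$.} The elements
$b_\sigma=\Delta_\sigma[\iota]=[\iota\sigma^{-1}]$ form a basis of $\SF_T(E)$,
and we must check \eqref{fundamental}. The coefficient of $[\iota]$ in $R[\iota]$
is the sum of $(-1)^{|I|}$ over all $I\subseteq U^+$ such that
$R\pi_I\iota=\iota$. This equation forces $R\subseteq\Omega_U$, which we now
assume. If $\Delta_E\subseteq R$, then $I=\emptyset$ is the only solution.
Otherwise, let $u\in U$ be maximal such that $(u,u)\notin R$.

If $u\in U^-$, there is no solution. Indeed $(R\pi_I\iota)(u)$ is a join of
elements $\pi_I(v)$ with $v<u$, none of which equals $u$ by \eqref{parent},
whereas $u$ is join-irreducible. If $u\in U^+$ and $(w,u)\in R$, then $w>u$, so
$(w,w)\in R$ and $\pi_I(w)\ge w\ge s(u)\ge\pi_I(u)$. Hence $R\pi_I\iota$ does not
depend on whether $u$ belongs to $I$, and the solutions cancel in pairs.

\emph{Step 4.} An element $\alpha\in\Aut(T)$ sends $b_\sigma$ to
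$b_{\sigma\alpha^{-1}}$, so $S_{T,V}(E)\cong\Phi_U\otimes_{k\Aut(U)}V$. By
Proposition~\ref{bijection}, $\Aut(T)$ permutes the basis of each $\SF_T(X)$
freely. The norm map thus identifies $S_{T,V}$ with
$(\SF_T\otimes V)^{\Aut(T)}$. So $S_{T,V}$ is both a quotient and a subfunctor of
a direct sum of copies of $\SF_T$, and it is reduced at $E$ by Steps 1 and~2. The
last assertion follows from Theorem~\ref{param} and
Proposition~\ref{bijection}.
\end{proof}

Since the action of $\Aut(T)$ is free, $V\mapsto S_{T,V}$ is exact. Note also
that $S_{T,k\Aut(T)}=\SF_T$.

For posets $U$ and $Q$, write $U\preceq Q$ if $|U|<|Q|$ or if there is an
order-preserving bijection $Q\to U$. This is a partial order on isomorphism
classes. By Proposition~\ref{basis},
\begin{equation}\label{triangular}
S_{T,V}(Q)=0\ \text{ unless }\ U(T)\preceq Q,\qquad\text{and}\qquad
S_{T,V}(U(T))\cong V,
\end{equation}
where the right action of $\Aut(U(T))$ is turned into a left action by inversion.

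\begin{corollary}\label{detect}
Let $M$ and $M'$ have finite length. If $M(Q)\cong M'(Q)$ as $k\Aut(Q)$-modules
for every poset $Q$, then $[M]=[M']$.
\end{corollary}

\begin{proof}
Write $[M]-[M']=\sum n_{T,V}[S_{T,V}]$ with $V$ simple. If this is not zero,
choose $T$ with some $n_{T,V}\neq0$ and with $U(T)$ minimal for~$\preceq$.
Evaluation at $U(T)$ gives $\sum_Vn_{T,V}[V]=0$ by \eqref{triangular}, a
contradiction.
\end{proof}

\section{Admissible subsets}\label{sec:admissible}

We now construct the subsets which index the rule. Let $\Lambda$ be a lattice
equipped with a closure operator~$\kappa$. All joins and meets are taken
in~$\Lambda$.

\begin{definition}\label{admissible}
Let $\sigma=(B,K,A)$ be a slot of a subset $C\subseteq\Lambda$. Put
\[
c(\sigma)=\kappa\big(\textstyle\bigvee B\big)\wedge\bigwedge A,\qquad
z(\sigma)=c(\sigma)\vee\bigvee\{x\in K\mid x\not\ge c(\sigma)\}.
\]
Let $Z(C)$ be the set of the elements $z(\sigma)$, where $\sigma$ runs through
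the slots of~$C$. We call $C$ \emph{admissible} if $Z(C)\subseteq C$.
\end{definition}

\begin{theorem}\label{partition}
Every admissible subset $W$ is a lattice for the induced order, and $Z(W)$ is a
rooting of~$W$. For every subset $C\subseteq\Lambda$, there is a unique
admissible subset $W$ such that
\[
W-Z(W)\subseteq C\subseteq W,
\]
namely $W=C\cup Z(C)$.
\end{theorem}

\begin{proof}
Let $\sigma=(B,K,A)$ be a slot of $C$, and write $c=c(\sigma)$ and $z=z(\sigma)$.
We have $\bigvee B\le c\le z\le\bigwedge A$. In the chain $K$, the elements which
are not above $c$ come first. They lie strictly below $z$, and the others lie
above $z$ or are equal to it. Consequently, if $z\in C$, then
$z\in B\up\cap A\dn=K$. If $z\notin C$, then $\sigma^+=(B,K\cup\{z\},A)$ is a
slot of $C\cup\{z\}$ and $z(\sigma^+)=z$. The first assertion now follows from
Lemma~\ref{slots}.

We claim that $Z(C\cup\{z\})=Z(C-\{z\})$. Replacing $C$ by $C\cup\{z\}$, we may
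assume that $z\in K$. By Lemma~\ref{slots}(c), it suffices to prove that
$z(\tau-z)=z(\tau)$ for every slot $\tau=(B_1,K_1,A_1)$ of~$C$. This is clear for
$\tau=\sigma$, since $z\ge c$. If $\tau\ne\sigma$, then $z\notin K_1$, so we only
need $c(\tau-z)=c(\tau)$. There are two cases in which this is not obvious.

Suppose that $z\in B_1$. Then $B_1-\{z\}$ contains $B$ and all $x\in K$ with
$x\not\ge c$. Since $c\le\kappa(\bigvee B)$, we get
$z\le\kappa\big(\bigvee(B_1-\{z\})\big)$. Hence
$\kappa(\bigvee B_1)=\kappa\big(\bigvee(B_1-\{z\})\big)$.

Suppose that $z\in A_1$. Then $A\subseteq A_1-\{z\}$. Moreover
$B_1\subseteq C_{<z}=B\cup K_{<z}$, and $B_1$ has no greatest element, so
$B_1\subseteq B$. Therefore
\[
c(\tau-z)=\kappa\big(\textstyle\bigvee B_1\big)\wedge\bigwedge(A_1-\{z\})
\le\kappa\big(\bigvee B\big)\wedge\bigwedge A=c\le z,
\]
and $c(\tau)=c(\tau-z)\wedge z=c(\tau-z)$. This proves the claim.

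It follows that $Z(C')=Z(C)$ whenever
$C-Z(C)\subseteq C'\subseteq C\cup Z(C)$. So $W=C\cup Z(C)$ has the required
properties. For any $W$ with these properties, we have $Z(C)=Z(W)$, hence
$W=C\cup Z(C)$.
\end{proof}

When $\kappa=\id$, we have $z(\sigma)=\bigvee B$, and Theorem~\ref{partition} is
the partition theorem of~\cite{Bo}. With this choice, $z(\sigma)$ may be the only
point of $C$ lying over a given element of a factor of $\Lambda$ which is not a
germ. The operators $\kappa_T$ remove this defect.

\begin{proposition}\label{projection}
Let $\Lambda=T_1\times\dots\times T_n$, equipped with
$\kappa=\kappa_{T_1}\times\dots\times\kappa_{T_n}$. If $W$ is admissible and
$W-Z(W)\subseteq C\subseteq W$, then
\[
\pr_i(C)\cap U(T_i)=\pr_i(W)\cap U(T_i)\qquad\text{for all }i.
\]
\end{proposition}

\begin{proof}
We remove the elements of $W-C$ one at a time. It suffices to show that, for a
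slot $\sigma=(B,K,A)$ of any subset and for $z=z(\sigma)$, the element
$z_i=\pr_i(z)$ is either a germ of $T_i$ or the projection of an element of
$B\cup K\cup A$ different from~$z$.

Put $a=\bigvee\pr_i(B)$, $b=\bigwedge\pr_i(A)$ and $t=\kappa_{T_i}(a)$. The
element $b$ and the elements of $\pr_i(K)$ lie above $a$, so they are comparable
to $t$ by~(K1). Thus $\pr_i(c(\sigma))=\min(t,b)$, and this element is comparable
to all elements of $\pr_i(K)$. We obtain three possibilities.
\begin{itemize}
\item $z_i=\pr_i(x)$ for some $x\in K$ with $x\not\ge c(\sigma)$. Then $x\ne z$.
\item $z_i=b<t$. Then $b$ is meet-irreducible by (K1), so $b\in\pr_i(A)$.
\item $z_i=t$. By (K2), either $t$ is a germ, or $t=a$ is join-irreducible and
then $a\in\pr_i(B)$.\qedhere
\end{itemize}
\end{proof}

\section{Tensor product of simple functors}\label{sec:tensor}

We prove the rule in an equivariant form, which treats tensor products and
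symmetric powers at the same time. Let $\Lambda$ and $\kappa$ be as in
Proposition~\ref{projection}, and put
\[
\CW(T_1,\dots,T_n)=\{W\subseteq\Lambda\text{ admissible}\mid
U(T_i)\subseteq\pr_i(W)\text{ for all }i\}.
\]
Let $\Gamma$ be a group acting on $\Lambda$ by permuting the factors and applying
lattice isomorphisms to them. It acts on $\CW=\CW(T_1,\dots,T_n)$ and on the
functor $\SF=\SF_{T_1}\otimes\dots\otimes\SF_{T_n}$. The stabilizer $\Gamma_W$ of
$W\in\CW$ maps to $\Aut(W)$.

\begin{theorem}\label{main}
For every $k\Gamma$-module $Y$, we have in $G_0$
\[
[(\SF\otimes Y)_\Gamma]=\sum_{W\in\CW/\Gamma}
\big[S_{W,\;k\Aut(W)\otimes_{k\Gamma_W}Y}\big].
\]
\end{theorem}

\begin{proof}
The functor $\SF$ is a subquotient of $F_\Lambda$, so it has finite length. Let
$Q$ be a poset. By Proposition~\ref{basis}, $\SF(Q)$ is the permutation module,
for $\Aut(Q)$ and $\Gamma$, on the set $\mathcal B$ of order-preserving maps
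$\varphi:Q\to\Lambda$ such that $\pr_i\varphi$ covers $U(T_i)$ for all~$i$.
Applying Theorem~\ref{partition} and Proposition~\ref{projection} to the images
$\varphi(Q)$, we obtain
\[
\mathcal B=\bigsqcup_{W\in\CW}\mathcal B_W,\qquad
\mathcal B_W=\{\varphi\in\Hom_\CP(Q,W)\mid\varphi\text{ covers }W-Z(W)\}.
\]
The group $\Aut(Q)$ preserves each $\mathcal B_W$. The group $\Gamma$ commutes
with $\kappa$, so $Z(\gamma W)=\gamma Z(W)$ and
$\gamma\mathcal B_W=\mathcal B_{\gamma W}$ for $\gamma\in\Gamma$. Now apply
Proposition~\ref{basis}(b) to the lattice $W$ and its rooting $Z(W)$. It shows
that $k\mathcal B_W\cong\SF_W(Q)$, compatibly with $\Aut(Q)$ and $\Gamma_W$. Hence
\[
(\SF\otimes Y)_\Gamma(Q)\cong\bigoplus_{W\in\CW/\Gamma}
(\SF_W(Q)\otimes Y)_{\Gamma_W}\cong\bigoplus_{W\in\CW/\Gamma}
S_{W,\;k\Aut(W)\otimes_{k\Gamma_W}Y}(Q)
\]
as $k\Aut(Q)$-modules. We conclude by Corollary~\ref{detect}.
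\end{proof}

\begin{corollary}[Clebsch--Gordan rule]\label{CG}
Let $S_{T,V}$ and $S_{T',V'}$ be simple functors, and let
$\Gamma=\Aut(T)\times\Aut(T')$. For $W\in\CW(T,T')$, the group $\Gamma_W$ embeds
in $\Aut(W)$, and
\[
[S_{T,V}\otimes S_{T',V'}]=\sum_{W\in\CW(T,T')/\Gamma}
\big[S_{W,\,\Ind_{\Gamma_W}^{\Aut(W)}(V\otimes V')}\big].
\]
In other words, the multiplicity of a simple functor $S_{T'',V''}$ in
$S_{T,V}\otimes S_{T',V'}$ is the sum, over the orbits of the subsets
$W\cong T''$, of the multiplicity of $V''$ as a composition factor of
$\Ind_{\Gamma_W}^{\Aut(W)}(V\otimes V')$.
\end{corollary}

\begin{proof}
An element of $\Gamma$ fixing $W$ pointwise fixes $U(T)$ and $U(T')$ pointwise,
so it is trivial. Apply Theorem~\ref{main} with $Y=V\otimes V'$.
\end{proof}

If $T$, $T'$ and $T''$ have no nontrivial automorphism, the multiplicity is the
number of copies of $T''$ in $\CW(T,T')$, whatever the field.

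\begin{remark}
The simple $\CR_X$-modules are the nonzero evaluations at $X$ of the simple
functors \cite[Section~2]{BT2}, that is, the modules $S_{T,V}(X)$ with
$|U(T)|\le|X|$. So Corollary~\ref{CG} gives the composition factors of the tensor
product of any two simple modules for the monoid of relations on~$X$. One keeps
the terms with $|U(W)|\le|X|$.
\end{remark}

We call a lattice \emph{indecomposable} if it has at least two elements and is
not a direct product of two smaller lattices.

\begin{theorem}\label{ring}
Let $k$ be algebraically closed of characteristic zero. Then $G_0$ is the
polynomial ring over $\mathbb Z$ on the classes $[\Sym^nS_{T,V}]$, where $n\ge1$
and $S_{T,V}$ runs through the simple functors with $T$ indecomposable.
\end{theorem}

\begin{proof}
We use two classical facts. First, the direct factors of a lattice correspond to
its central elements, which form a Boolean algebra \cite[Chapter~III]{Bi}. Hence
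every lattice is uniquely a product $\prod_TT^{n_T}$ of indecomposable ones, with
automorphism group $\prod_T\Aut(T)\wr\mathfrak S_{n_T}$. Secondly, for a group
$G$, the sum of the Grothendieck groups of the groups $G\wr\mathfrak S_n$ is a
ring under induction. It is the polynomial ring on the modules $V^{\otimes n}$,
where $n\geq1$ and $V$ is a simple $kG$-module
\cite[Chapter~I, Appendix~B]{Ma}.

A monomial $\bigotimes_j\Sym^{n_j}S_{T_j,V_j}$ is the functor of
Theorem~\ref{main} for
\[
\Lambda=\prod_jT_j^{n_j},\qquad\Gamma=\prod_j\Aut(T_j)\wr\mathfrak S_{n_j},\qquad
Y=\bigotimes_jV_j^{\otimes n_j}.
\]
Since $\Lambda\in\CW$, its class is
$\big[S_{\Lambda,\Ind_\Gamma^{\Aut(\Lambda)}Y}\big]$ plus terms attached to
smaller lattices. By the two facts above, for fixed $\Lambda$ the modules
$\Ind_\Gamma^{\Aut(\Lambda)}Y$ form a basis of the Grothendieck group of
$\Aut(\Lambda)$. By induction on $|\Lambda|$, the monomials form a basis
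of~$G_0$.
\end{proof}

\section{Tensor product of projective functors}\label{sec:projective}

In this section, $k$ is algebraically closed, of any characteristic. Each
lattice $T$ is equipped with the closure operator~$\kappa_T$.

\begin{definition}
A \emph{union} is a triple $(T,W_1,W_2)$, where $T$ is a lattice and $W_1$, $W_2$
are admissible subsets of $T$ such that $U(T)\subseteq W_1\cup W_2$. Its
\emph{group} is the subgroup $G$ of $\Aut(T)$ stabilizing both $W_1$ and $W_2$.
\end{definition}

The group $G$ embeds in $\Aut(W_1)\times\Aut(W_2)$, because $\Aut(T)$ acts
faithfully on $U(T)$. By Proposition~\ref{projection} with $n=1$, we have
$|U(T)|\le|U(W_1)|+|U(W_2)|$. So there are finitely many isomorphism classes of
unions for given isomorphism types of $W_1$ and~$W_2$.

We first consider functors on $\CC\times\CC$. We write
$(M_1\boxtimes M_2)(X_1,X_2)=M_1(X_1)\otimes M_2(X_2)$. Since $k$ is
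algebraically closed, $M_1\boxtimes M_2$ is simple when $M_1$ and $M_2$ are.

\begin{theorem}[Branching rule]\label{branching}
The functor $(X_1,X_2)\mapsto S_{T,V}(X_1\sqcup X_2)$ has finite length, and its
composition factors are of the form $S_{T_1,V_1}\boxtimes S_{T_2,V_2}$. The
multiplicity of such a factor is
\[
\sum_{(W_1,W_2)}\big[\Ind_G^{\Aut(W_1)\times\Aut(W_2)}V:V_1\otimes V_2\big],
\]
summed over the $\Aut(T)$-orbits of unions $(T,W_1,W_2)$ with $W_i\cong T_i$,
where $G$ is the group of the union.
\end{theorem}

\begin{proof}
The functor is a subquotient of a finite sum of copies of $F_T\boxtimes F_T$,
whence the first assertion. The space $\SF_T(Q_1\sqcup Q_2)$ has a basis indexed
by the pairs of order-preserving maps $\varphi_i:Q_i\to T$ whose images together
contain $U(T)$. Apply Theorem~\ref{partition} and Proposition~\ref{projection} to
each of the two images. The basis is partitioned according to the unions
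$(T,W_1,W_2)$, and the part attached to a union consists of all pairs
$\varphi_i:Q_i\to W_i$ such that $\varphi_i$ covers $W_i-Z(W_i)$. As in the proof
of Theorem~\ref{main}, we obtain an isomorphism of
$k[\Aut(Q_1)\times\Aut(Q_2)]$-modules
\[
S_{T,V}(Q_1\sqcup Q_2)\cong\bigoplus_{(W_1,W_2)}
\big(\SF_{W_1}(Q_1)\otimes\SF_{W_2}(Q_2)\otimes V\big)_G ,
\]
where the sum is over all $\Aut(T)$-orbits of unions. Corollary~\ref{detect}
holds in two variables, with the same proof and the product order. Finally, the
functor $(\SF_{W_1}\boxtimes\SF_{W_2}\otimes V)_G$ has one composition factor
$S_{W_1,V_1}\boxtimes S_{W_2,V_2}$ for each composition factor $V_1\otimes V_2$ of
the induced module.
\end{proof}

The simple functor $S_{T,V}$ has a projective cover $P_{T,V}=k\CC(-,E)e$, where
$E$ is the underlying set of $U(T)$ and $e$ is a primitive idempotent of $\CR_E$
not annihilating $S_{T,V}(E)$. For a projective $k\Aut(T)$-module $Y$, put
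\[
P_T[Y]=\bigoplus_{V\text{ simple}}P_{T,V}^{\;\oplus\dim\Hom_{k\Aut(T)}(Y,V)} .
\]
Thus $P_{T,V}=P_T[Y]$ when $Y$ is the projective cover of~$V$.

\begin{theorem}\label{proj}
Let $T_1$, $T_2$ be lattices and let $Y_i$ be a projective $k\Aut(T_i)$-module.
Then
\[
P_{T_1}[Y_1]\otimes P_{T_2}[Y_2]\cong\bigoplus_{(T,W_1,W_2)}
P_T\big[\Ind_G^{\Aut(T)}(Y_1\otimes Y_2)\big].
\]
The sum is over the isomorphism classes of unions with $W_i\cong T_i$, and the
group $G$ of the union acts on $Y_i$ through $\Aut(W_i)\cong\Aut(T_i)$.
\end{theorem}

\begin{proof}
The module $Y_1\otimes Y_2$ is projective over the subgroup $G$ of
$\Aut(W_1)\times\Aut(W_2)$, so the right hand side is defined. We may assume that
$P_i=P_{T_i}[Y_i]$ is indecomposable, say $P_i=k\CC(-,E_i)e_i$. By
Theorem~\ref{known}(b), $P_1\otimes P_2\cong k\CC(-,E_1\sqcup E_2)(e_1\sqcup e_2)$.
This functor is projective and
\[
\Hom(P_1\otimes P_2,S_{T,V})\cong(e_1\sqcup e_2)\,S_{T,V}(E_1\sqcup E_2).
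\]
The functor $M\mapsto(e_1,e_2)M(E_1,E_2)$ is exact on functors of two variables,
and it sends $M_1\boxtimes M_2$ to $\Hom(P_1,M_1)\otimes\Hom(P_2,M_2)$. By
Theorem~\ref{branching} and Frobenius reciprocity, we get
\begin{align*}
\dim\Hom(P_1\otimes P_2,S_{T,V})
&=\sum_{(W_1,W_2)}\dim\Hom\big(Y_1\otimes Y_2,
\Ind_G^{\Aut(W_1)\times\Aut(W_2)}V\big)\\
&=\sum_{(W_1,W_2)}\dim\Hom_{kG}(Y_1\otimes Y_2,V)\\
&=\sum_{(W_1,W_2)}\dim\Hom\big(\Ind_G^{\Aut(T)}(Y_1\otimes Y_2),V\big).
\end{align*}
So the two sides of the statement are finitely generated projective functors
with the same simple quotients, counted with multiplicity. They are therefore
isomorphic.
\end{proof}

\section{Order-preserving maps}\label{sec:posets}

We now explain why evaluation at posets sees the composition factors so clearly.
The field $k$ is again arbitrary. For a lattice $T$, let $\End(T)$ be the monoid
of its order-preserving self-maps. By Yoneda's lemma, $h_T$ is a projective
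$\CP$-module with endomorphism algebra $k\End(T)$. Its direct summands thus
satisfy the Krull--Remak--Schmidt theorem. We write $N_{T,Y}=\Res S_{T,Y}$.

\begin{theorem}\label{restriction}
\begin{enumerate}
\item If $Y$ is a projective $k\Aut(T)$-module, then $N_{T,Y}$ is projective. In
characteristic zero, $\Res M$ is isomorphic to the direct sum of the
restrictions of the composition factors of $M$, for every $M$ of finite length.
\item The $\CP$-modules $N_{T,Y}$, with $Y$ indecomposable projective, are
indecomposable, and they are pairwise nonisomorphic for nonisomorphic pairs
$(T,Y)$. Every indecomposable summand of $h_\Lambda$, for any lattice $\Lambda$,
is isomorphic to one of them.
\item $h_\Lambda\cong\bigoplus_WN_W$, where $W$ runs through the subsets of
$\Lambda$ which are admissible for $\kappa=\id$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{basis}, $N_{T,k\Aut(T)}\cong N_T$, which is a summand
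of~$h_T$. This gives the first assertion. In characteristic zero, every simple
functor therefore has a projective restriction, so the restriction of a
composition series splits.

(b) The nonisomorphism follows from \eqref{triangular}. We prove by induction on
$|T|$ that the $N_{T,Y}$ are indecomposable and that every indecomposable summand
of $h_T$ is of the form $N_{T',Y'}$ with $|T'|\le|T|$. Let $\mathfrak a_T$ be the
ideal of $k\End(T)$ spanned by the nonbijective maps. The quotient algebra is
$k\Aut(T)$.

Let $e$ be a primitive idempotent lying in $\mathfrak a_T$. Then $e=e^m$ is a
combination of products $f_1\cdots f_m$ of nonbijective maps. For $m$ large, two
initial subproducts of such a product coincide, so the product factors through a
nonbijective idempotent map. The image of this map is a retract of $T$, hence a
smaller lattice. Thus $eh_T$ is a summand of a sum of modules $h_{T'}$ with
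$|T'|<|T|$. By induction, $eh_T\cong N_{T',Y'}$ with $|T'|<|T|$.

Let $\varepsilon=\varepsilon_{U(T)}$. It commutes with $\Aut(T)$ and
$1-\varepsilon\in\mathfrak a_T$. For $Y$ indecomposable projective, we have
$N_{T,Y}\cong f\varepsilon h_T$ for a primitive idempotent $f$ of $k\Aut(T)$. In a
primitive decomposition of $f\varepsilon$, exactly one term lies outside
$\mathfrak a_T$. Since $h_T=N_T\oplus(1-\varepsilon)h_T$, it remains to show that
$N_T$ has no summand $N_{T',Y'}$ with $|T'|<|T|$ and $Y'$ indecomposable
projective.

Suppose that it has one. Evaluation at $U(T')$ gives $|U(T)|\le|U(T')|$,
by~\eqref{triangular}. On the other hand, the idempotent of $k\End(T')$ defining
$N_{T',Y'}$ lies outside $\mathfrak a_{T'}$, and it can be written
$y\varepsilon x$ with $x\in k\Hom_\CP(T',T)$ and $y\in k\Hom_\CP(T,T')$. By
Lemma~\ref{idempotent}(b), we may assume that every map occurring in $x$ covers
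$U(T)$. One of these maps, say $\varphi$, has the property that some
$\psi\pi_I\varphi$ is an automorphism of~$T'$. Then $\varphi$ is an isomorphism
from $T'$ onto a subposet of $T$ containing $U(T)$. This subposet is obtained by
deleting germs, so it has as many slots as $T$, by Lemma~\ref{slots}(c). The
number of slots of a lattice is its number of germs. Hence
$|U(T)|-|U(T')|=|T|-|T'|>0$, a contradiction.

(c) By (b), both sides are direct sums of modules $N_{T,Y}$ with $Y$
indecomposable projective. By Theorem~\ref{partition} and
Proposition~\ref{basis}(b), their evaluations at any poset $Q$ are isomorphic
$k\Aut(Q)$-modules. The multiplicities then agree, by \eqref{triangular},
induction along $\preceq$, and the Krull--Remak--Schmidt theorem for $k\Aut(Q)$.
\end{proof}

In characteristic zero, Corollary~\ref{CG} thus becomes a direct sum
decomposition after restriction to posets. Part (c) and Corollary~\ref{detect}
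also give $[F_\Lambda]=\sum_W[\SF_W]$, in agreement with a filtration announced
in~\cite{Bo}.

\begin{corollary}\label{monoid}
Let $k$ be algebraically closed and let $\Lambda$ be a lattice. The simple
$k\End(\Lambda)$-modules are parametrized by the isomorphism classes of pairs
$(T,V)$, where $T$ is a lattice isomorphic to a subposet of $\Lambda$ and $V$ is
a simple $k\Aut(T)$-module. The module attached to $(T,V)$ has dimension
$a(T,\Lambda)\dim V$, where $a(T,\Lambda)$ is the number of subposets $W\cong T$
of $\Lambda$ such that every germ $g$ of $W$ is the join of $W_{<g}$
in~$\Lambda$.
\end{corollary}

\begin{proof}
The simple modules for the endomorphism algebra of $h_\Lambda$ correspond to the
isomorphism classes of indecomposable summands of $h_\Lambda$, and their
dimensions are the multiplicities. The projective cover of $V$ occurs $\dim V$
times in $k\Aut(T)$, so Theorem~\ref{restriction} gives the multiplicity
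$a(T,\Lambda)\dim V$. Finally, a subposet $T$ of $\Lambda$ which is a lattice is
a retract of $\Lambda$, the retraction sending $x$ to the join in $T$ of
$T\cap\Lambda_{\le x}$. Then $N_T$ is a summand of $h_\Lambda$, so
$a(T,\Lambda)>0$.
\end{proof}

When $\Lambda$ is a chain, the algebra $k\End(\Lambda)$ is described
in~\cite{St}.

\begin{remark}
By \cite{Sa}, the category of lattices and order-preserving maps is the
idempotent completion of its full subcategory of cubes $\{0<1\}^n$. Hence
Theorem~\ref{restriction}(b) classifies the finitely generated indecomposable
projective cubical vector spaces, for cubes with symmetries, diagonals and
connections. In characteristic zero, they are exactly the restrictions of the
simple correspondence functors.
\end{remark}

\section{Examples}\label{sec:examples}

We end with some computations, assuming that $k$ is algebraically closed. Let
$\underline n=\{0<1<\dots<n\}$ and $\SF_n=\SF_{\underline n}$. This functor is
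simple and projective \cite[Section~11]{BT3}. We abbreviate $P_T[k\Aut(T)]$
to~$P_T$. Let $\lozenge=\underline1\times\underline1$, let $\lozenge_-$ and
$\lozenge^+$ be obtained from $\lozenge$ by adding a new least element and a new
greatest element respectively, and let $N_5=\{0,a,b,c,1\}$ be the pentagon, with
$a<b$. For $T=\lozenge,\lozenge_-,\lozenge^+$, we have $P_T=\SF_T$ by \cite{BT6}.

\begin{example}
The least element $0$ of a lattice $T$ is a germ, because the elements $s^i(0)$
with $i\geq1$ are comparable to all elements of $T$ and are thus
join-irreducible unless they equal~$0$. A nonempty chain $W$ in $T$ has the
single slot $(\emptyset,W,\emptyset)$, so it is admissible if and only if it
contains~$0$. Theorem~\ref{proj} gives
\[
\SF_m\otimes\SF_n\cong\bigoplus_{(T,C_1,C_2)}P_T ,
\]
summed over the isomorphism classes of triples in which $C_1$ and $C_2$ are
chains in $T-\{0\}$, with $m$ and $n$ elements, such that
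$U(T)\subseteq C_1\cup C_2$. In particular,
\begin{align*}
\SF_1\otimes\SF_1&\cong\SF_1\oplus2\SF_2\oplus P_\lozenge,\\
\SF_1\otimes\SF_2&\cong2\SF_2\oplus3\SF_3\oplus P_\lozenge\oplus P_{\lozenge_-}
\oplus P_{\lozenge^+}\oplus P_{N_5}.
\end{align*}
These are the two decompositions found in \cite[Section~8]{BT5}. The next case is
\[
\SF_2\otimes\SF_2\cong\SF_2\oplus6\SF_3\oplus P_\lozenge\oplus3P_{\lozenge_-}
\oplus3P_{\lozenge^+}\oplus2P_{N_5}\oplus\bigoplus_TP_T ,
\]
where, in the last sum, $U(T)$ runs through the $20$ partial orders on
$\{x_1,x_2,y_1,y_2\}$ for which $x_1<x_2$ and $y_1<y_2$.
\end{example}

\begin{example}
For a chain $T$, we have $\kappa_T=\id$. The set $\CW(\underline1,\underline2)$
has eleven elements: two copies of $\underline2$, three of $\underline3$, two of
$N_5$, and one each of $\lozenge$, $\lozenge_-$, $\lozenge^+$ and
$\underline1\times\underline2$. Comparing Corollary~\ref{CG} with the previous
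example, we get $[P_{N_5}]=2[\SF_{N_5}]+[\SF_{\underline1\times\underline2}]$.
\end{example}

\begin{example}
Suppose that every slot of the poset $U(T'')$ has an empty chain. A subset
$C\cong U(T'')$ of $T\times T'$ is then disjoint from $Z(C)$, and
$C\cup Z(C)\cong T''$. So the copies of $T''$ in $\CW(T,T')$ correspond to the
copies of $U(T'')$ whose projections contain $U(T)$ and $U(T')$.

For instance, take $T=N_5$, for which $\SF_T$ is simple but not projective, and
$T'=\underline1$. We have $U(N_5)=\{a,b,c\}$. Its copies are the graphs of the
five nonzero order-preserving maps $\{a,b,c\}\to\underline1$. The poset
$U(\underline1\times\underline2)$ is the zigzag with four elements, and its copies
are
\[
\{(0,1),(a,0),(b,1),(c,1)\}\qquad\text{and}\qquad\{(1,0),(a,0),(b,1),(c,0)\}.
\]
Hence $\SF_{N_5}$ occurs five times and $\SF_{\underline1\times\underline2}$
occurs twice as a composition factor of $\SF_{N_5}\otimes\SF_1$.
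\end{example}

\end{document}
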